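\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{convention}{Convention}

\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{On Kaplansky's Tenth Conjecture up to Degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field. Two Hopf algebras of dimension $n$
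over $k$ are degeneration equivalent if they are joined by a chain of
degenerations, such as the passage from a filtered Hopf algebra to its
associated graded. The equivalence classes correspond to the closed orbits in
the variety of Hopf algebra structures. We show that Kaplansky's tenth
conjecture fails even up to this equivalence: there are infinitely many classes
in dimension $32$ if $\operatorname{char} k \neq 2$, and in dimension $81$ if
$\operatorname{char} k \neq 3$. In particular, the polynomial invariants of a
finite dimensional complex Hopf algebra can be transcendental. Additionally,
we obtain infinitely many Hopf algebras of dimension $32$ which, together with
their duals, are generated by their coradicals.
\end{abstract}

\maketitle

\section{Introduction}

In 1975, Kaplansky closed his notes \cite{Kaplansky} with ten conjectures. The
last of them predicted that there are finitely many Hopf algebras of any given
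dimension which is prime to the characteristic. \c{S}tefan confirmed this in
\cite{Stefan} for Hopf algebras which are semisimple and cosemisimple, by
showing that their orbits in the variety of Hopf algebra structures are open.
The general statement is false. Infinite families of pointed Hopf algebras were
found by Andruskiewitsch and Schneider \cite{AS-1998}, by Beattie,
D\u{a}sc\u{a}lescu, and Gr\"unenfelder \cite{BDG}, and by Gelaki
\cite{Gelaki}. Gra\~na found such families in dimension $32$ in \cite{Grana},
and M\"uller obtained families which are not pointed, as quotients of quantized
function algebras, in \cite{Muller}.

One may still hope for finiteness under a coarser equivalence than
isomorphism. Masuoka showed in \cite{Masuoka} that the first counterexamples
consist of cocycle deformations of finitely many Hopf algebras. Etingof and
Gelaki then proved in \cite{EG} that finiteness fails up to twisting, and hence
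up to cocycle deformation, already in dimension $32$.

Another equivalence comes from geometry. The closed orbits in the variety of
Hopf algebra structures are separated by polynomial invariants, which were
studied by Datt, Kodiyalam, and Sunder in \cite{DKS} and by Meir in
\cite{Meir-2017}. These invariants determine a complex semisimple Hopf algebra
up to isomorphism. In general they determine it only up to degeneration.
Degeneration is also the first step of the lifting method of
\cite{AS-1998} and of its extension by Andruskiewitsch and Cuadra in \cite{AC},
where a Hopf algebra is replaced by an associated graded one. In characteristic
$0$, all pointed Hopf algebras of a fixed dimension, as well as the examples of
Etingof and Gelaki, fall into finitely many degeneration classes. This is in
essence a result of Meir \cite{Meir-2022} (see Section \ref{S:finite}).

It is therefore natural to ask whether Kaplansky's conjecture holds up to
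degeneration, that is, whether there are finitely many closed orbits in each
dimension. If so, every Hopf algebra of dimension $n$ would be a deformation of
a member of one finite list, and every polynomial invariant with rational
coefficients would take only algebraic values. We have not seen this question
posed or answered in print.

The main result of this paper is that the answer is negative over every
algebraically closed field. In characteristic other than $2$, we construct a
family $H_\lambda$ of dimension $32$ which meets each degeneration class
finitely many times (Theorem \ref{T:32}). For transcendental $\lambda$, no Hopf
algebra in the class of $H_\lambda$ is defined over the algebraic closure of the
prime field. Apart from two values of $\lambda$, both $H_\lambda$ and
$H_\lambda^*$ are generated by their coradicals, so the filtration of \cite{AC}
is trivial on both sides.

We also show that a family of M\"uller's quotients meets infinitely many
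classes, which covers characteristic $2$ and odd dimensions (Theorem
\ref{T:odd}), and that the variety of degeneration classes can have arbitrarily
large dimension (Theorem \ref{T:large}).

The classes are separated by applying characters of modules to the coproduct of
the character of a comodule. This device is due to Cuadra and Meir \cite{CM},
who used it to show that certain semisimple Hopf algebras have no Hopf orders
over number rings. Here we show that the resulting scalars are sums of roots of
a polynomial which depends only on the degeneration class.

\section{Notation and Preliminaries} \label{S:prelim}

Throughout, $k$ is an algebraically closed field. Unexplained terminology can
be found in \cite{Montgomery}. Hopf algebras are finite dimensional over $k$,
with the exception of the two coordinate algebras in Section \ref{SS:muller}.

The character of a finite dimensional $H$-module $X$ is the element
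$\chi \in H^*$ given by $\chi(h) = \operatorname{tr}(h|_X)$. A square matrix
$(t_{ab})$ with entries in $H$ is \emph{multiplicative} if
$$
\Delta(t_{ab}) = \sum_d t_{ad} \ot t_{db}, \qquad \ep(t_{ab}) = \delta_{ab}.
$$
In this case $f \mapsto (f(t_{ab}))$ is a representation of $H^*$, and its
character is evaluation at the \emph{trace} $\psi = \sum_a t_{aa} \in H$. Since
characters vanish on $\Rad H^*$, the element $\psi$ lies in the coradical
$(\Rad H^*)^\perp$ of $H$.

A \emph{twist} for $H$ is an invertible element $J \in H \ot H$ such that
$(\ep \ot \id)(J) = (\id \ot \ep)(J) = 1$ and
\begin{equation} \label{E:twist}
(J \ot 1)(\Delta \ot \id)(J) = (1 \ot J)(\id \ot \Delta)(J).
\end{equation}
The algebra $H$ with coproduct $h \mapsto J\Delta(h)J^{-1}$ is then a Hopf
algebra, denoted $H^J$. Its antipode is $h \mapsto QS(h)Q^{-1}$, where
$Q = m(\id \ot S)(J)$ and $Q^{-1} = m(S \ot \id)(J^{-1})$; see
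\cite[Theorem 2.3.4]{Majid}.

Let $\mc{H}_n$ be the set of Hopf algebra structures $(m,1,\Delta,\ep,S)$ on
$k^n$. The axioms are polynomial equations in the structure constants, so
$\mc{H}_n$ is an affine variety. The group $GL_n$ acts on it by change of basis,
and the orbits are the isomorphism classes.

\begin{definition}
A Hopf algebra $H'$ is a \emph{degeneration} of $H$ if the orbit of $H'$ lies
in the closure of the orbit of $H$. The equivalence relation generated by this
is \emph{degeneration equivalence}, and its classes are the \emph{degeneration
classes}.
\end{definition}

Since $GL_n$ is reductive, $k[\mc{H}_n]^{GL_n}$ is the coordinate ring of an
affine variety $\mc{Q}_n$, the morphism $\mc{H}_n \to \mc{Q}_n$ is surjective,
and each of its fibers contains exactly one closed orbit (see
\cite[Chapter 1 and its Appendix]{MFK}). The closure of any orbit lies in a
fiber and contains a closed orbit. Thus the degeneration classes are the fibers,
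and they are in bijection with the closed orbits.

A \emph{Hopf filtration} of $H$ is an increasing sequence of subspaces $F_a$,
$a \in \Z$, which is $0$ for $a \ll 0$ and $H$ for $a \gg 0$, such that
$1 \in F_0$, $\ep(F_{-1}) = 0$, and
$$
F_aF_b \subseteq F_{a+b}, \qquad
\Delta(F_a) \subseteq \sum_b F_b \ot F_{a-b}, \qquad S(F_a) \subseteq F_a.
$$
The following fact is standard.

\begin{lemma} \label{L:gr}
The associated graded Hopf algebra of a Hopf filtration of $H$ is a
degeneration of $H$.
\end{lemma}
\begin{proof}
Choose a basis $e_1, \dots, e_n$ and integers $d_j$ such that each $F_a$ is
spanned by the $e_j$ with $d_j \leq a$. The conditions above say that the
structure constants of $H$ in the basis $t^{d_j}e_j$, for $t \in k^\times$, are
polynomials in $t$. Their values at $t = 0$ are the structure constants of
$\gr H$.
\end{proof}

\section{Invariants of Degeneration Classes} \label{S:invariants}

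Let $\{e_a\}$ and $\{e^a\}$ be dual bases of $H$ and $H^*$, and let
$T = \sum_a e_a \ot e^a$. This element does not depend on the basis. For
$r \geq 1$, consider the tensor product algebra
$$
E_r(H) = H^{\ot (r+1)} \ot (H^*)^{\ot r}.
$$
Label the copies of $H$ by $0, 1, \dots, r$ and the copies of $H^*$ by
$1', \dots, r'$. Subscripts indicate the factors in which a tensor is placed.

\begin{definition}
Let
$$
\Xi_r = (T_{1,1'}T_{0,1'})(T_{2,2'}T_{0,2'}) \cdots (T_{r,r'}T_{0,r'})
\in E_r(H).
$$
We write $P_r(H)$ for the characteristic polynomial of left multiplication by
$\Xi_r$ on $E_r(H)$.
\end{definition}

\begin{lemma} \label{L:invariant}
The coefficients of $P_r(H)$ are polynomials over $\Z$ in the structure
constants of $H$, and $P_r(H)$ depends only on the degeneration class of $H$.
\end{lemma}
\begin{proof}
In the basis of $E_r(H)$ built from the $e_a$ and the $e^a$, left multiplication
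by $\Xi_r$ has a matrix whose entries are polynomials over $\Z$ in the structure
constants. Hence the coefficients of $P_r$ are regular functions on $\mc{H}_n$.
The definition of $P_r(H)$ involves no choices, so these functions are constant
on orbits, and therefore on orbit closures.
\end{proof}

The degree of $P_r(H)$ is too large for a direct computation. Instead, we
compute certain sums of its roots.

\begin{definition}
Let $X_0, \dots, X_r$ be finite dimensional $H$-modules with characters
$\chi_0, \dots, \chi_r$, and let $\psi_1, \dots, \psi_r$ be the traces of
multiplicative matrices of sizes $w_1, \dots, w_r$. Put
$$
z_j = (\chi_j \ot \id)\Delta(\psi_j) \in H, \qquad
D = \dim X_0 \cdots \dim X_r \cdot w_1 \cdots w_r.
$$
The scalar $\chi_0(z_1z_2 \cdots z_r)$ is called a \emph{mixed trace} of $H$ of
type $(r,D)$.
\end{definition}

\begin{lemma} \label{L:roots}
A mixed trace of type $(r,D)$ is a sum of $D$ roots of $P_r(H)$, where
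repetitions are allowed.
\end{lemma}
\begin{proof}
Let $W_j$ be the $H^*$-module given by the $j$th matrix. Then
$$
Y = X_0 \ot \cdots \ot X_r \ot W_1 \ot \cdots \ot W_r
$$
is an $E_r(H)$-module of dimension $D$. The trace of $\Xi_r$ on $Y$ is obtained
by applying $\chi_j$ in the factor $j$ and evaluating the factor $j'$ at
$\psi_j$.

The factor $j'$ occurs only in $T_{j,j'}T_{0,j'}$, and
$$
\sum_{a,b} (e^ae^b)(\psi_j)\, e_a \ot e_b = \Delta(\psi_j).
$$
So evaluating all of the primed factors turns $\Xi_r$ into
$\Delta(\psi_1)_{1,0} \cdots \Delta(\psi_r)_{r,0}$. In this product each factor
$j \geq 1$ occurs once, and applying $\chi_1, \dots, \chi_r$ leaves
$z_1 \cdots z_r$ in the factor $0$. Thus the trace of $\Xi_r$ on $Y$ is
$\chi_0(z_1 \cdots z_r)$.

By the Cayley--Hamilton theorem, $P_r(H)$ annihilates $\Xi_r$ in $E_r(H)$. Hence
each of the $D$ eigenvalues of $\Xi_r$ on $Y$ is a root of $P_r(H)$.
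\end{proof}

We say that a Hopf algebra is \emph{defined over} a subring $R \subseteq k$ if
its structure constants in some basis lie in $R$.

\begin{proposition} \label{P:criterion}
Fix a degeneration class and a type $(r,D)$.
\begin{enumerate}[(a)]
\item Only finitely many scalars occur as mixed traces of type $(r,D)$ of Hopf
algebras in this class.
\item If some Hopf algebra in the class is defined over a subring $R$ which is
integrally closed in $k$, then all of these scalars lie in $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{L:invariant}, a single monic polynomial $P_r$ is attached to the
class. There are finitely many sums of $D$ of its roots, so (a) follows from
Lemma \ref{L:roots}. In (b), the coefficients of $P_r$ lie in $R$, and hence so
do its roots.
\end{proof}

\section{Degeneration Classes in Dimension 32} \label{S:32}

\begin{convention}
In this section $\operatorname{char} k \neq 2$, and $i \in k$ is a square root
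of $-1$.
\end{convention}

Our goal is the following theorem. Parts (a) and (b) are proved in Section
\ref{SS:trace}, and part (c) in Section \ref{SS:coradical}.

\begin{theorem} \label{T:32}
There are Hopf algebras $H_\lambda$ of dimension $32$, for $\lambda \in k$, whose
structure constants are polynomials in $\lambda$ and which have the following
properties.
\begin{enumerate}[(a)]
\item Each degeneration class contains $H_\lambda$ for only finitely many
$\lambda$. In particular, $\mc{H}_{32}$ has infinitely many closed orbits.
\item Let $R$ be a subring which is integrally closed in $k$ and contains $1/2$.
If $\lambda \notin R$, then no Hopf algebra which is degeneration equivalent to
$H_\lambda$ is defined over $R$.
\item If $\lambda(1+4\lambda) \neq 0$, then $H_\lambda$ and $H_\lambda^*$ are
generated as algebras by their coradicals.
\end{enumerate}
\end{theorem}

In (b), one may take $R$ to be the algebraic closure of the prime field. One may
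also take a valuation ring of $k$ of residue characteristic other than $2$. For
instance, over the field of complex Puiseux series in $t$, the Hopf algebra
$H_{1/t}$ has no Hopf order.

\subsection{A Pointed Hopf Algebra}

Let $U$ be the algebra generated by $g$, $x$, $y$, and a central element $K$,
with the relations
\begin{gather*}
g^4 = K^2 = 1, \qquad gx = ixg, \qquad gy = -iyg, \\
x^2 = y^2 = 0, \qquad xy + yx = 1 - K.
\end{gather*}
It is the skew group algebra of $\langle g \rangle \cong \Z/4$ over a Clifford
algebra, and the latter is free over $k[K]/(K^2-1)$ with basis $1, x, y, xy$.
Thus $\dim U = 32$. Put
$$
u = g^2, \qquad v = uK.
$$
These are involutions which anticommute with $x$ and $y$.

Let $g$ and $K$ be grouplike, let $\ep(x) = \ep(y) = 0$, and define
$$
\Delta(x) = x \ot 1 + v \ot x, \qquad \Delta(y) = y \ot 1 + u \ot y.
$$
Then $\Delta(x)^2 = \Delta(y)^2 = 0$, the relations involving $g$ are preserved,
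and
$$
\Delta(x)\Delta(y) + \Delta(y)\Delta(x) = (1-K) \ot 1 + K \ot (1-K)
= \Delta(1-K).
$$
So $U$ is a Hopf algebra, with $S(x) = -vx$ and $S(y) = -uy$.

\subsection{Two Twists}

The twist in the next lemma is the well known twist of Sweedler's Hopf algebra
(see \cite{AEG}).

\begin{lemma} \label{L:sweedler}
Let $w$ and $z$ be elements of a Hopf algebra such that $w$ is grouplike and
$$
w^2 = 1, \qquad z^2 = 0, \qquad wz = -zw, \qquad
\Delta(z) = z \ot 1 + w \ot z.
$$
For $a \in k$, put
$$
J_a = 1 \ot 1 + a\, zw \ot z, \qquad
M = M(z,w,a) = \begin{pmatrix} 1 & a\,zw \\ z & w \end{pmatrix}.
$$
Then $J_a$ is a twist with inverse $J_{-a}$, it commutes with $\Delta(z)$ and
$\Delta(w)$, and
\begin{equation} \label{E:M}
J_a\Delta(M_{bc}) = \Delta(M_{bc})J_a = \sum_d M_{bd} \ot M_{dc}.
\end{equation}
\end{lemma}
\begin{proof}
Let $N = zw \ot z$. Any word in $z$ and $w$ which contains $z$ twice is zero.
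Hence $N^2 = 0$ and $N\Delta(z) = \Delta(z)N = 0$. Also, $N$ commutes with
$w \ot w$. Since $\Delta(zw) = zw \ot w + 1 \ot zw$, both sides of
\eqref{E:twist} are equal to
$$
1 \ot 1 \ot 1 + a\,(zw \ot z \ot 1 + zw \ot w \ot z + 1 \ot zw \ot z).
$$
Finally, the four cases of \eqref{E:M} are
\begin{align*}
J_a\Delta(1) &= 1 \ot 1 + a\,zw \ot z, &
J_a\Delta(a\,zw) &= 1 \ot a\,zw + a\,zw \ot w, \\
J_a\Delta(z) &= z \ot 1 + w \ot z, &
J_a\Delta(w) &= z \ot a\,zw + w \ot w. \qedhere
\end{align*}
\end{proof}

First apply the lemma to $(z,w) = (y,u)$. Let $N_1 = yu \ot y$, let $U_1$ be the
twist of $U$ by $1 + N_1$, and let $\Delta_1$ be its coproduct. Then $\Delta_1$
agrees with $\Delta$ on the subalgebra generated by $y$, $u$, and $K$. Since
$g \ot g$ anticommutes with $N_1$,
\begin{equation} \label{E:delta1g}
\Delta_1(g) = (1 + N_1)(g \ot g)(1 - N_1) = (1 + 2N_1)(g \ot g).
\end{equation}
The element $x$ is not skew primitive in $U_1$, but it can be corrected.

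\begin{lemma} \label{L:xprime}
Let $x' = x + (1+K)y$. Then the pair $(z,w) = (x',v)$ satisfies the hypotheses of
Lemma \ref{L:sweedler} in $U_1$.
\end{lemma}
\begin{proof}
Clearly $vx' = -x'v$, and $(x')^2 = (1+K)(1-K) = 0$. The relations of $U$ give
$$
[N_1, x \ot 1] = -(1-K)u \ot y, \qquad [N_1, v \ot x] = Ky \ot (1-K), \qquad
N_1\Delta(x)N_1 = 0.
$$
Therefore
\begin{align*}
\Delta_1(x) &= x \ot 1 + v \ot x + (v-u) \ot y + Ky \ot (1-K), \\
\Delta_1(y) &= y \ot 1 + u \ot y, \\
\Delta_1(Ky) &= Ky \ot K + v \ot Ky.
\end{align*}
The sum of these three equations is $\Delta_1(x') = x' \ot 1 + v \ot x'$.
\end{proof}

\begin{definition}
Let $N_2 = x'v \ot x'$. For $\lambda \in k$, let $H_\lambda$ be the twist of
$U_1$ by $1 + \lambda N_2$. Its coproduct is denoted $\Delta^\lambda$.
\end{definition}

Thus $H_\lambda = U$ as an algebra, and
\begin{equation} \label{E:deltalambda}
\Delta^\lambda(h) = (1 + \lambda N_2)\,\Delta_1(h)\,(1 - \lambda N_2).
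\end{equation}
By this formula and the formula for the twisted antipode, the structure
constants of $H_\lambda$ are polynomials in $\lambda$. The elements $u$, $v$, and
$K$ remain grouplike, because $u \ot u$ and $K \ot K$ commute with $N_2$.

\subsection{Computing a Mixed Trace} \label{SS:trace}

We need one comodule and one module.

\begin{lemma} \label{L:psi}
The element $\psi = 2(1+u)(1+v)g$ is the trace of a multiplicative matrix of
size $8$ over $H_\lambda$.
\end{lemma}
\begin{proof}
Let $B$ be the matrix obtained from $M(y,u,2)$ by multiplying each entry on the
right by $g$. By \eqref{E:M} and \eqref{E:delta1g}, $B$ is multiplicative for
$\Delta_1$. Let $A = M(x',v,\lambda)$ and $C = M(x',v,-\lambda)$, and define
$$
t_{(a,b,c),(a',b',c')} = A_{aa'}B_{bb'}C_{cc'}.
$$
By \eqref{E:deltalambda}, the coproduct of this element in $H_\lambda$ is
$$
\big((1 + \lambda N_2)\Delta_1(A_{aa'})\big)\; \Delta_1(B_{bb'})\;
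\big(\Delta_1(C_{cc'})(1 - \lambda N_2)\big).
$$
Applying \eqref{E:M} in $U_1$ to the first and last factors, this becomes
$$
\sum_{a'',b'',c''} A_{aa''}B_{bb''}C_{cc''} \ot A_{a''a'}B_{b''b'}C_{c''c'}.
$$
The counit sends each of $A$, $B$, and $C$ to the identity matrix. So $t$ is
multiplicative, and its trace is $(1+v)(1+u)g(1+v) = \psi$.
\end{proof}

Let $X$ be the $U$-module with basis $e_0, e_1$ on which $K$ acts as $-1$ and
$$
g = \begin{pmatrix} 1 & 0 \\ 0 & i \end{pmatrix}, \qquad
x = \begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix}, \qquad
y = \begin{pmatrix} 0 & 2 \\ 0 & 0 \end{pmatrix}.
$$
On $X$ we have $u = -v = \operatorname{diag}(1,-1)$ and $x' = x$. Let $\chi$ be
the character of $X$.

\begin{proposition} \label{P:value}
Let $z = (\chi \ot \id)\Delta^\lambda(\psi)$. Then
$$
\chi(z^2) = 128\,(1 + 8\lambda)^2.
$$
\end{proposition}
\begin{proof}
The action of $z$ on $X$ is the partial trace, over the first factor, of the
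action on $X \ot X$ of
\begin{equation} \label{E:deltapsi}
\Delta^\lambda(\psi) = 2(1 + u \ot u)(1 + v \ot v)\,\Delta^\lambda(g).
\end{equation}
On $X \ot X$, the operators $u \ot u$ and $v \ot v$ coincide, and they commute
with $N_1$, $N_2$, and $g \ot g$. Their fixed space $Y$ has the basis
$e_0 \ot e_0$, $e_1 \ot e_1$. Hence $\Delta^\lambda(\psi)$ acts as
$8\Delta^\lambda(g)$ on $Y$, and it kills $e_0 \ot e_1$ and $e_1 \ot e_0$.

In the given basis of $Y$,
$$
N_1 = \begin{pmatrix} 0 & -4 \\ 0 & 0 \end{pmatrix}, \qquad
N_2 = \begin{pmatrix} 0 & 0 \\ -1 & 0 \end{pmatrix}, \qquad
g \ot g = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}.
$$
By \eqref{E:delta1g} and \eqref{E:deltalambda}, the matrix of
$\Delta^\lambda(g)$ on $Y$ is
$$
\sigma =
\begin{pmatrix} 1 & 0 \\ -\lambda & 1 \end{pmatrix}
\begin{pmatrix} 1 & 8 \\ 0 & -1 \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ \lambda & 1 \end{pmatrix}
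=
\begin{pmatrix} 1+8\lambda & 8 \\ -2\lambda(1+4\lambda) & -1-8\lambda
\end{pmatrix}.
$$
In terms of the matrix units $E_{ab}$ of $X$, the element $\Delta^\lambda(\psi)$
thus acts as $8\sum_{a,b} \sigma_{ab}E_{ab} \ot E_{ab}$. The partial trace keeps
the terms with $a = b$. So $z$ acts on $X$ as
$8(1+8\lambda)\operatorname{diag}(1,-1)$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:32} (a) and (b)]
By Lemma \ref{L:psi} and Proposition \ref{P:value}, the scalar
$128(1+8\lambda)^2$ is a mixed trace of $H_\lambda$ of type
$(2,\, 2^3 \cdot 8^2)$. As a polynomial in $\lambda$ it is not constant, so (a)
follows from Proposition \ref{P:criterion} (a).

If some Hopf algebra in the class of $H_\lambda$ is defined over $R$, then
$128(1+8\lambda)^2 \in R$ by Proposition \ref{P:criterion} (b). Since $R$
contains $1/2$ and is integrally closed in $k$, this forces $\lambda \in R$.
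\end{proof}

\subsection{The Coradicals} \label{SS:coradical}

The subalgebra generated by the coradical of a finite dimensional Hopf algebra is
a Hopf subalgebra. By the Nichols--Zoeller theorem \cite{NZ}, its dimension
divides that of the Hopf algebra. In our situation, it is therefore enough to
show that its dimension exceeds $16$.

\begin{proof}[Proof of Theorem \ref{T:32} (c)]
Let $p = (1+K)/2$, a central idempotent of $U$. The algebra $(1-p)U$ is a skew
group algebra of $\Z/4$ over $M_2(k)$, so it is semisimple of dimension $16$. The
counit gives a further simple module. Hence the coradical of $H_\lambda^*$, which
is $(U/\Rad U)^*$, has dimension at least $17$ and generates $H_\lambda^*$.

The coradical of $H_\lambda$ is a subcoalgebra containing $\psi$, so it contains
$(f \ot \id)\Delta^\lambda(\psi)$ for every $f \in H_\lambda^*$. Since
$K\psi = \psi$ and $K$ is grouplike,
$$
(p \ot 1)\Delta^\lambda(\psi) = (p \ot p)\Delta^\lambda(\psi).
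$$
We compute this element in $pU \ot pU$, using the same letters for elements of
$U$ and their images in $pU$. There we have $v = u$, $x' = x + 2y$, and
$xy = -yx$.

For $a$ in the span of $x$ and $y$, write $\nu(a) = au \ot a$. Then
$\nu(a)\nu(b) = -ab \ot ab$. So these elements commute, each has square zero,
and any product of three of them vanishes. Conjugation by $g \ot g$ sends
$\nu(x+2y)$ to $-\nu(x-2y)$. Therefore
$$
\Delta^\lambda(g) = \big(1 + \lambda\nu(x+2y)\big)\big(1 + 2\nu(y)\big)
\big(1 + \lambda\nu(x-2y)\big)(g \ot g) = \big(1 + s + s^2/2\big)(g \ot g),
$$
where
$$
s = \lambda\nu(x+2y) + 2\nu(y) + \lambda\nu(x-2y) = \alpha\nu(x) + \beta\nu(y),
\qquad \alpha = 2\lambda, \quad \beta = 2(1+4\lambda).
$$
By \eqref{E:deltapsi},
$$
(p \ot 1)\Delta^\lambda(\psi) = 4(1 + u \ot u)
\big(1 \ot 1 + \alpha\, xu \ot x + \beta\, yu \ot y
- \alpha\beta\, xy \ot xy\big)(g \ot g).
$$
Since $\alpha\beta \neq 0$, this is a sum of eight nonzero simple tensors whose
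left factors are linearly independent. Hence all eight right factors lie in the
coradical. Among them are $pg$, $pxg$, and $pyg$, whose products span $pU$. The
subalgebra generated by the coradical contains $pU$ and $1$, so it has dimension
at least $17$.
\end{proof}

\section{Degeneration Classes in Other Dimensions}

\subsection{Quotients of the Quantum $SL_2$} \label{SS:muller}

The Hopf algebras in this subsection are among those constructed by M\"uller in
\cite{Muller}. Only the statement about their degeneration classes is new.

\begin{theorem} \label{T:odd}
Let $\ell \geq 3$ be an odd integer which is nonzero in $k$. Then there are
infinitely many degeneration classes of Hopf algebras of dimension $3\ell^3$.
\end{theorem}
\begin{proof}
Let $q \in k$ be a primitive $\ell$th root of unity. The Hopf algebra
$\mc{O}_q = \mc{O}_q(SL_2)$ is generated by the entries of a multiplicative
matrix $\left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right)$,
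subject to
\begin{gather*}
ab = qba, \qquad ac = qca, \qquad bd = qdb, \qquad cd = qdc, \qquad bc = cb, \\
ad - qbc = da - q^{-1}bc = 1.
\end{gather*}
The elements $a^\ell, b^\ell, c^\ell, d^\ell$ are the standard coordinates of a
central Hopf subalgebra isomorphic to $\mc{O}(SL_2)$, over which $\mc{O}_q$ is
projective of rank $\ell^3$ (see \cite[Chapter 7]{PW}).

For $\lambda \in k$, the matrix
$$
\gamma_\lambda = \begin{pmatrix} \lambda & 1 \\ -1-\lambda-\lambda^2 & -1-\lambda
\end{pmatrix}
$$
has determinant $1$ and trace $-1$ and is not the identity, so it has order $3$.
Let $I_\lambda \subset \mc{O}(SL_2)$ be the Hopf ideal of functions vanishing on
$\langle \gamma_\lambda \rangle$, and let
$A_\lambda = \mc{O}_q / I_\lambda\mc{O}_q$. This is a Hopf algebra of dimension
$3\ell^3$. As an algebra, it is the product of the fibers of $\mc{O}_q$ at $1$,
$\gamma_\lambda$, and $\gamma_\lambda^2$.

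Let $X_0$ be the fiber at $\gamma_\lambda$, regarded as a left module, with
character $\chi_0$. It has dimension $\ell^3$, and on it we have
$a^\ell = \lambda$, $d^\ell = -1-\lambda$, and $b^\ell = 1$. In particular, $b$
acts invertibly. Consider a word of length $\ell$ in $a$ and $d$ in which $a$
occurs $j$ times. Conjugation by $b^{-1}$ multiplies its action by
$q^{2j-\ell} = q^{2j}$. Hence $\chi_0$ vanishes on this word unless $j = 0$ or
$j = \ell$.

Let $X_1$ be the one dimensional module on which $a, b, c, d$ act by
$q, 0, 0, q^{-1}$. It is a module over the fiber at $1$. Let
$X_2, \dots, X_\ell$ be trivial, and take $\psi_j = a + d$ for all $j$. Then
$z_1 = qa + q^{-1}d$ and $z_j = a + d$ for $j \geq 2$. The resulting mixed trace,
of type $(\ell,\, 2^\ell\ell^3)$, is
$$
\chi_0\big((qa + q^{-1}d)(a+d)^{\ell-1}\big)
= \ell^3\big((q - q^{-1})\lambda - q^{-1}\big).
$$
This is an injective function of $\lambda$. By Proposition \ref{P:criterion} (a),
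each degeneration class contains $A_\lambda$ for only finitely many $\lambda$.
\end{proof}

\begin{corollary}
Over every algebraically closed field, there is an integer $n$, nonzero in the
field, such that $\mc{H}_n$ has infinitely many closed orbits.
\end{corollary}
\begin{proof}
If the characteristic is not $2$, take $n = 32$ by Theorem \ref{T:32}. If it is
not $3$, take $n = 81$ by Theorem \ref{T:odd} with $\ell = 3$.
\end{proof}

\subsection{Tensor Products}

The number of parameters which survive degeneration is not bounded.

\begin{theorem} \label{T:large}
Let $\operatorname{char} k \neq 2$, and suppose that $32^s$ divides $n$. Then
$\dim \mc{Q}_n \geq s$.
\end{theorem}
\begin{proof}
Let $L$ be a group algebra of dimension $n/32^s$. Sending
$(\lambda_1, \dots, \lambda_s)$ to
$$
H = H_{\lambda_1} \ot \cdots \ot H_{\lambda_s} \ot L
$$
defines a morphism $k^s \to \mc{H}_n \to \mc{Q}_n$. For each $j$ there are Hopf
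algebra maps $H_{\lambda_j} \to H \to H_{\lambda_j}$ whose composite is the
identity. Push the matrix of Lemma \ref{L:psi} forward along the first map, and
pull the module $X$ back along the second. This exhibits $128(1+8\lambda_j)^2$ as
a mixed trace of $H$ of type $(2,\, 2^3 \cdot 8^2)$. By Proposition
\ref{P:criterion} (a), each $\lambda_j$ takes finitely many values on a fiber of
the morphism. So the fibers are finite, and the claim follows.
\end{proof}

\section{A Finiteness Theorem for the Chevalley Property} \label{S:finite}

We end by explaining why the pointed and the triangular counterexamples to
Kaplansky's conjecture give only finitely many classes. A Hopf algebra has the
\emph{Chevalley property} if its Jacobson radical is a Hopf ideal, and the
\emph{dual Chevalley property} if its coradical is a Hopf subalgebra. The
essential point below, that a connected braided Hopf algebra degenerates to a
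Nichols algebra, is due to Meir \cite{Meir-2022}. A short proof is included for
completeness.

\begin{theorem} \label{T:chevalley}
Let $\operatorname{char} k = 0$. The Hopf algebras of dimension $n$ which have
the Chevalley property or the dual Chevalley property lie in finitely many
degeneration classes.
\end{theorem}
\begin{proof}
If $H$ has the Chevalley property, let $\gr_r H$ be the graded Hopf algebra
associated to the powers of the radical. If $H$ has the dual Chevalley property,
let $\gr_c H$ be the one associated to the coradical filtration. Each is a
degeneration of $H$ by Lemma \ref{L:gr}. Each is also graded by the nonnegative
integers, with a degree zero part which is both semisimple and cosemisimple,
since these conditions are equivalent in characteristic $0$ by \cite{LR}. In such
a graded Hopf algebra, the radical is the positive part and the coradical is the
degree zero part. So both operations may be applied again.

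A degeneration which changes the isomorphism class lowers the dimension of the
orbit. After finitely many steps we therefore reach a degeneration $H'$ of $H$
with
$$
\gr_c H' \cong H' \cong \gr_r H'.
$$
The algebra $\gr_r H'$ is generated by its components of degree $0$ and $1$, and
these lie in the term of index $1$ of its coradical filtration. Hence $\gr_c H'$
is also generated by that term of its coradical filtration, which is the sum of
its components of degree $0$ and $1$.

Now write $\gr_c H' \cong R \# L$, where $L$ is the coradical and $R$ is a
connected graded Hopf algebra in the category of Yetter--Drinfeld modules over
$L$. The space of primitive elements of $R$ is its degree one part $V$ (see
\cite{AS-1998, AS-2002}). We have shown that $V$ generates $R$, so $R$ is the
Nichols algebra of $V$. Thus $H'$ is determined by the pair $(L,V)$.

By \cite{Stefan}, there are finitely many possibilities for $L$. The Drinfeld
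double of $L$ is semisimple, so $L$ has finitely many Yetter--Drinfeld modules of
dimension at most $n$. Hence there are finitely many possibilities for $H'$.
\end{proof}

The families of \cite{AS-1998}, \cite{BDG}, \cite{Gelaki}, and \cite{Grana} are
pointed, and those of \cite{EG} have the Chevalley property, so Theorem
\ref{T:chevalley} applies to all of them. Thus a family can meet infinitely many
twist classes and only finitely many degeneration classes. The family $H_\lambda$
behaves in the opposite way, since all of its members are twists of $U$.

\begin{note}
None of the Hopf algebras $H_\lambda$ and $A_\lambda$ is semisimple. The results
above do not decide whether, in positive characteristic, there are finitely many
semisimple Hopf algebras of each dimension when cosemisimplicity is not assumed.
\end{note}

\end{document}
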